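\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\id}{id}

\title{K\H{o}nig = Ramsey, one object at a time\\
\large A short proof of Hadek's compactness lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hadek's theorem that a locally finite category satisfies K\H{o}nig's lemma exactly when it is confluent and Ramsey. One application of the Ramsey property shows that each set of a minimal diagram is a singleton. For the converse, a single diagram of colorings yields both confluence and the Ramsey property.
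\end{abstract}

\section{Introduction}

How much do we need to know about a system of finite sets and maps to be sure that it admits a consistent choice of elements? If the sets form a sequence, it is enough to know that none of them is empty.

\begin{thm}[K\H{o}nig \cite{konig}]
For every sequence $E_1\leftarrow E_2\leftarrow\cdots$ of maps between finite nonempty sets there are elements $a_n\in E_n$ such that each $a_{n+1}$ is mapped to $a_n$.
\end{thm}

Hadek determined the locally finite categories that can take the place of the sequence. His theorem is surveyed in \cite{survey} and applied to the complexity of edge-coloring problems in \cite{cut}.

\begin{thm}[Hadek {\cite[Theorem~1.2]{hadek}}]
\label{thm:main}
For an essentially small, locally finite category $\cat C$, these two conditions are equivalent:
\begin{enumerate}
\item each diagram $\cat D:\cat C\op\to\Set$ with finite nonempty values has a solution;
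\item $\cat C$ is confluent and Ramsey.
\end{enumerate}
\end{thm}

The only earlier proof we know is the one in \cite{hadek}. To derive (1) from (2), it splits $\cat C$ into components and fixes a finite set of arrows. It then builds a tower of Ramsey witnesses, descends the tower through a sequence of colorings, and checks that the result is a partial solution. Tychonoff's theorem turns the partial solutions into a solution. The converse uses two unrelated diagrams, one for each half of (2).

In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} without towers, partial solutions or topology. The point is to shrink the diagram instead of solving pieces of it. With one Ramsey witness, any one set of the diagram can be cut down to a singleton while all the others stay nonempty. A diagram which cannot be shrunk is therefore already a solution. For the converse we assign a separate target object to each color, so that one diagram gives both halves of (2).

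Several ingredients have been used before. Taking a minimal subsystem is the classical way to see that a cofiltered limit of finite nonempty sets is nonempty \cite{stacks}. Hadek uses minimality, and combines empty subdiagrams with confluence, in his treatment of cores and the expansion property \cite[Section~4.2]{hadek}, where Theorem~\ref{thm:main} is already available. The coloring in Lemma~\ref{lem:shrink} is that of \cite[Example~2.10]{hadek}, and the lemma is related to the partition regularity of thick sets of embeddings \cite[Section~7]{zucker}. Finally, the diagram in Lemma~\ref{lem:offdiag} is an off-diagonal variant of the one in \cite[Proposition~3.4]{hadek}. No result of these papers is assumed below.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Diagrams and Subdiagrams}

A category is \emph{locally finite} if all its sets $\hom(A,B)$ are finite, and \emph{essentially small} if it is equivalent to a small category. Both conditions of Theorem~\ref{thm:main} are invariant under equivalence, so from now on $\cat C$ is small.

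\begin{defin}
A \emph{diagram} is a functor $\cat D:\cat C\op\to\Set$. We write $\cat D_C$ for its value at $C$. For $A\xrightarrow{f}B$ and $x\in\cat D_B$, we write $x\cdot f\in\cat D_A$ for the image of $x$ under $\cat D_f$, so that
\[
x\cdot\id=x\qquad\text{and}\qquad (x\cdot g)\cdot f=x\cdot(g\circ f).
\]
A \emph{solution} is a family of elements $x_C\in\cat D_C$ with $x_B\cdot f=x_A$ for all $A\xrightarrow{f}B$. A \emph{subdiagram} is a family of subsets $\cat E_C\subseteq\cat D_C$ with $\cat E_B\cdot f\subseteq\cat E_A$ for all $A\xrightarrow{f}B$.
\end{defin}

Thus a solution is the same as a subdiagram of singletons. Note also that a diagram which is empty at $A$ is empty at every object receiving an arrow from $A$.

\subsection{Confluence and the Ramsey Property}

\begin{defin}
Two objects are \emph{connected} if they are joined by a finite path of arrows, each pointing in either direction. A \emph{common target} of some objects is an object which receives an arrow from each of them. We call $\cat C$ \emph{confluent} if every two connected objects have a common target.
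\end{defin}

By induction, any finite nonempty family of pairwise connected objects in a confluent category has a common target.

\begin{defin}
Let $A,B$ be objects and let $N$ be a finite set. An object $C$ is a \emph{Ramsey witness} for $A,B,N$ if every coloring $\chi:\hom(A,C)\to N$ admits an arrow $B\xrightarrow{g}C$ such that $\chi(g\circ f)$ is the same for all $A\xrightarrow{f}B$. We call $\cat C$ \emph{Ramsey} if all such triples have a witness.
\end{defin}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Ramsey implies K\H{o}nig}

Given a diagram $\cat D$, an object $A$ and an element $a\in\cat D_A$, let
\[
\cat D^a_B:=\{x\in\cat D_B\mid x\cdot f=a\text{ for all }A\xrightarrow{f}B\}.
\]
These sets form a subdiagram $\cat D^a$, because $(x\cdot g)\cdot f=x\cdot(g\circ f)$. Taking $f=\id_A$ shows that $\cat D^a_A\subseteq\{a\}$.

\begin{exam}
Let $\cat C$ be the category of finite linear orders and embeddings, let $\cat D_B$ be the set of graphs on $B$, and let $A$ have two points. Then $a$ is an edge or a non-edge, and $\cat D^a$ consists of the complete or the edgeless graphs, respectively.
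\end{exam}

\begin{lem}[Shrinking]
\label{lem:shrink}
Let $\cat C$ be confluent and Ramsey, let $\cat D$ be a diagram of finite nonempty sets, and let $A$ be an object. Then for some $a\in\cat D_A$, all sets of $\cat D^a$ are nonempty.
\end{lem}

\begin{proof}
Suppose that each $\cat D^a$ is empty at some object $B_a$. There is an arrow $A\to B_a$, since otherwise $\cat D^a_{B_a}$ would be all of $\cat D_{B_a}$. So the finitely many objects $B_a$ are connected and have a common target $B$. Every $\cat D^a$ is then empty at $B$.

Take a Ramsey witness $C$ for $A,B,\cat D_A$ and an element $x\in\cat D_C$, and give each arrow $A\xrightarrow{h}C$ the color $x\cdot h$. We obtain an arrow $B\xrightarrow{g}C$ and a color $a\in\cat D_A$ with $x\cdot(g\circ f)=a$ for all $A\xrightarrow{f}B$. This says that $x\cdot g\in\cat D^a_B$, a contradiction.
\end{proof}

\begin{prop}[Ramsey $\Rightarrow$ K\H{o}nig]
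\label{prop:forward}
If $\cat C$ is confluent and Ramsey, then each diagram $\cat D$ of finite nonempty sets has a solution.
\end{prop}

\begin{proof}
Order the subdiagrams of $\cat D$ whose sets are all nonempty by inclusion. The intersection of a chain of them is again one of them, since the sets $\cat D_C$ are finite. By Zorn's lemma there is a minimal one, $\cat E$. For any object $A$, Lemma~\ref{lem:shrink} and minimality give $a\in\cat E_A$ with $\cat E^a=\cat E$, hence $\cat E_A=\{a\}$. So $\cat E$ is a solution.
\end{proof}

\begin{rem}
Zorn's lemma is only a convenience. Lemma~\ref{lem:shrink} needs no choice, and applying it to finitely many objects in turn gives elements which respect all arrows between those objects. A solution therefore also exists by the compactness argument of \cite[Lemma~3.2]{hadek}, for which the ultrafilter lemma suffices.
\end{rem}

\subsection{K\H{o}nig implies Ramsey}

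In this subsection $\cat C$ is locally finite and satisfies condition (1) of Theorem~\ref{thm:main}.

\begin{lem}[Off-diagonal Ramsey property]
\label{lem:offdiag}
For every object $A$ and every finite family of objects $(B_i)_{i\in N}$ there is an object $C$ such that each coloring $\chi:\hom(A,C)\to N$ admits a color $i$ and an arrow $B_i\xrightarrow{g}C$ with
\[
\chi(g\circ f)=i\quad\text{for all }A\xrightarrow{f}B_i.
\]
\end{lem}

\begin{proof}
For each object $C$, let $\cat D_C$ be the finite set of colorings of $\hom(A,C)$ which admit no such pair $(i,g)$. For $C'\xrightarrow{h}C$ and $\chi\in\cat D_C$, put $(\chi\cdot h)(f):=\chi(h\circ f)$. If $\chi\cdot h$ admitted $(i,g)$, then $\chi$ would admit $(i,h\circ g)$. Hence $\chi\cdot h\in\cat D_{C'}$, and $\cat D$ is a diagram.

Suppose that $(\chi_C)_{C\in\cat C}$ is a solution, and let $i:=\chi_A(\id_A)$. Every $A\xrightarrow{f}B_i$ satisfies
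\[
\chi_{B_i}(f)=(\chi_{B_i}\cdot f)(\id_A)=\chi_A(\id_A)=i,
\]
so $\chi_{B_i}$ admits $(i,\id_{B_i})$, a contradiction. By (1), some $\cat D_C$ is empty, as required.
\end{proof}

\begin{prop}[K\H{o}nig $\Rightarrow$ Ramsey and confluence]
\label{prop:converse}
The category $\cat C$ is Ramsey and confluent.
\end{prop}

\begin{proof}
The Ramsey property is the case of Lemma~\ref{lem:offdiag} in which all $B_i$ are equal.

Next, given arrows $B_0\leftarrow A\to B_1$, take $C$ from the lemma with $N=\{0,1\}$. The constant coloring with value $j$ admits a pair $(i,g)$, and $i=j$ because $\hom(A,B_i)$ is nonempty. So $C$ is a common target of $B_0$ and $B_1$.

Confluence follows by the usual Church--Rosser induction along a path starting at an object $X$. Suppose that $X$ and $Y$ have a common target $T$, and let $Z$ follow $Y$ on the path. If the arrow is $Z\to Y$, then $T$ is a common target of $X$ and $Z$. If it is $Y\to Z$, then the previous paragraph, applied to $T\leftarrow Y\to Z$, provides one.
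\end{proof}

Propositions~\ref{prop:forward} and~\ref{prop:converse} together prove Theorem~\ref{thm:main}.

\end{document}
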